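# Network Simplification in Half-Duplex: Guarantees Independent of the Network Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how much of the approximate capacity of an $N$-relay Gaussian Half-Duplex (HD) diamond network can be retained by its best $k$ relays. For $k\ge2$, the best guarantee available so far was $\max\{k/N,1/2\}$. First, it is proved that a fraction $\frac{k-1}{k+1}$ can always be retained, for every $N$. Next, it is shown that no guarantee valid for all $N$ can exceed
$$\phi_k=1-\frac12\left(\frac1{\lfloor k/2\rfloor+1}+\frac1{\lceil k/2\rceil+1}\right)\le\frac{k}{k+2}.$$
Together, these bounds determine to within one relay how many relays guarantee a given fraction. Finally, the optimal value $\phi_k$ is proved to be achievable in two cases: for every $k$ when no relay is strictly better than another on both links, and for every network when $k=3$, where it equals $7/12$. For arbitrary networks and $k\ge4$, a gap of at most $\frac{2}{(k+1)(k+2)}$ remains open.

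## I. Introduction

In a diamond network, a source reaches a destination through one layer of non-interfering relays. Every active relay consumes power and has to be synchronized, so it is useful to know how many relays are needed. Network simplification asks for the fraction of the capacity that the best $k$ relays retain in the worst case.

In Full-Duplex (FD), this fraction is $\frac{k}{k+1}$, however large the network is [2]. In this paper we show that the HD fraction also tends to one as $k$ grows, uniformly in $N$, and we find the rate at which it does so.

### A. Related Work

Nazaroglu, Özgür and Fragouli [2] introduced the problem and solved it in FD. In HD, Brahma and Fragouli [3] proved that two relays operating in opposite modes retain $1/2$.

Our starting point is the work of Cardone, Ezzeldin, Fragouli and Tuninetti [1]. Their main theorem gives the tight fraction $\frac{N-1}{N}$ for $k=N-1$, and iterating it gives $k/N$ for general $k$. They also showed that the worst-case fractions for $k=1,2$ tend to $1/4$ and $1/2$, and they posed general $k$ as an open problem. Jain, Mohajer and Cardone [4] later settled $k=1$, with the tight fraction $1/(2+2\cos\frac{2\pi}{N+2})$. To our knowledge, no guarantee above $1/2$ that holds for all $N$ was known for any $k$.

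We borrow several ideas. Our chains are a form of the FD selection in [2]. Running two groups of relays in opposite modes appears in [3] and in [1, Appendix E]. Our flow description uses the signal levels of [5] and is a special case of polymatroidal flow [7]. The upper bound uses the network of [1], with a quadratic estimate in the spirit of [8].

### B. Contributions

1. We prove that some $k$ relays always retain $\frac{k-1}{k+1}$ of the approximate capacity (Theorem 5). Relays that carry a large flow keep their schedule, while the remaining ones are replaced by two alternating chains.
2. We prove that $\phi_k$ cannot be exceeded (Theorem 6). Hence the worst-case loss is $\frac2k+O(k^{-2})$.
3. We achieve $\phi_k$ for all $k$ in *ordered* networks, a class that contains the worst-case examples of [1] and [4] (Theorem 9).
4. We achieve $\phi_3=7/12$ in all networks (Theorem 11).

These results improve the known guarantee whenever $k\ge3$ and $N\ge k+3$. The table compares the bounds that hold for all $N$.

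| $k$ | 3 | 4 | 5 | 10 | $\to\infty$ |
|---|---|---|---|---|---|
| Previous guarantee | 1/2 | 1/2 | 1/2 | 1/2 | 1/2 |
| New guarantee, all networks | 7/12 | 3/5 | 2/3 | 9/11 | $\to1$ |
| Upper bound, tight for ordered networks | 7/12 | 2/3 | 17/24 | 5/6 | $\to1$ |

### C. Paper Organization

Section II gives the model, and Section III develops the flow properties. Section IV proves the general bounds, and Section V treats the cases in which they can be made to meet. Section VI discusses the results. Some proofs are deferred to the Appendix.

### D. Notation

We write $[a:b]$ for the integers from $a$ to $b$, and $z^+=\max\{z,0\}$. A maximum over the empty set is zero. The subnetwork formed by the relays in $\mathcal K\subseteq[1:N]$ is $\mathcal N_{\mathcal K}$.

## II. System Model and Known Results

Relay $i$ listens when $S_i=0$ and transmits when $S_i=1$. With unit-power inputs and independent unit-variance Gaussian noises, the channel is
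$$Y_i=(1-S_i)h_{is}X_0+Z_i,\qquad Y_{N+1}=\sum_{i=1}^N S_ih_{di}X_i+Z_{N+1}.$$
The link capacities are $\ell_i=\log(1+|h_{is}|^2)$ and $r_i=\log(1+|h_{di}|^2)$.

A schedule for $\mathcal N_{\mathcal K}$ is a probability distribution $\lambda$ on the states $s\in\{0,1\}^{\mathcal K}$. Define
$$\mathsf R^\lambda_{\mathcal K}=\min_{\mathcal A\subseteq\mathcal K}\sum_s\lambda_s\Big(\max_{i\in\mathcal A:\,s_i=0}\ell_i+\max_{i\in\mathcal K\setminus\mathcal A:\,s_i=1}r_i\Big),\qquad \mathsf C_{\mathcal K}=\max_\lambda\mathsf R^\lambda_{\mathcal K}.\tag{1}$$
The *approximate capacity* $\mathsf C_{\mathcal K}$ differs from the Shannon capacity by a gap that depends only on $|\mathcal K|$ [5], [6]. Adding relays cannot decrease it, so it suffices to select at most $k$ relays.

Let $\mathsf C=\mathsf C_{[1:N]}$, which we assume is positive. The quantity of interest is
$$\rho_k=\inf\ \max_{|\mathcal K|=k}\frac{\mathsf C_{\mathcal K}}{\mathsf C},$$
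where the infimum is over all $N\ge k$ and all channels. It is known that $\rho_1=1/4$ and $\rho_2=1/2$ [1], [3]. We also write
$$\psi_k=1-\phi_k=\begin{cases}\dfrac{2}{k+2},&k\text{ even},\\[2mm] \dfrac{2(k+2)}{(k+1)(k+3)},&k\text{ odd}.\end{cases}\tag{2}$$

## III. Diamond Networks and Flow Properties

### A. A flow lemma for diamond networks

Let $0=\nu_0<\nu_1<\cdots$ be the distinct values in $\{0,\ell_1,\dots,\ell_N\}$. Given a schedule $\lambda$, create for each state $s$ and each $j\ge1$ an *input slot* of size $\lambda_s(\nu_j-\nu_{j-1})$. Relay $i$ can use this slot if $s_i=0$ and $\ell_i\ge\nu_j$. *Output slots* are defined in the same way from the $r_i$, with the condition $s_i=1$.

A *flow* gives the relays disjoint parts of slots that they can use, so that each relay $i$ receives the same amount $w_i$ of input and of output. Its value is $\sum_i w_i$.

**Lemma 1 (Flow lemma).** *The largest value of a flow in $\mathcal N_{\mathcal K}$ under the schedule $\lambda$ is $\mathsf R^\lambda_{\mathcal K}$.*

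The proof is in Appendix A. From now on we fix an optimal schedule $\lambda^\star$ of the full network and a flow of value $\mathsf C$, and we discard the relays with $w_i=0$. The parts of slots given to relay $i$ are the *resources* that it *owns*. Its input resources lie in states where it listens, and its output resources lie in states where it transmits.

**Definition 1.** Let $\mathcal G$ be a set of relays with total flow $W=\sum_{i\in\mathcal G}w_i$. A *reassignment* of $\mathcal G$ to $\mathcal K\subseteq\mathcal G$ is constructed as follows.

1. Draw a state from $\lambda^\star$, called the *old state*, and toss finitely many independent, possibly biased, coins. The new mode of each relay in $\mathcal K$ is a function of the old state and the coins.
2. Split each resource owned by a relay of $\mathcal G$ into pieces, one for each outcome of the coins, in proportion to the probabilities. Pieces may be subdivided further.
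3. Give pieces to relays in $\mathcal K$ so that each relay has equal amounts of input and output. The recipient of a piece must be in the appropriate new mode, and its link on that side must be at least as strong as the owner's.

We call $\mathcal G$ *$(n,\delta)$-reducible* if some reassignment to at most $n$ relays distributes at least $W-\delta$ units of input.

**Lemma 2.** *(i) If $\mathcal H\subseteq\mathcal G$ and $\mathcal G\setminus\mathcal H$ is $(n,\delta)$-reducible, then $\mathcal G$ is $(n+|\mathcal H|,\delta)$-reducible.*

*(ii) If the set of all relays is $(k,\delta)$-reducible, then $\mathsf C_{\mathcal K}\ge\mathsf C-\delta$ for some $\mathcal K$ with $|\mathcal K|\le k$.*

The proof is in Appendix A. When we apply (i), we say that the relays in $\mathcal H$ are *kept*.

### B. Windows and chains

Fix $\mathcal G$. Lay its input resources along $[0,W]$, one block per relay, in order of nondecreasing $\ell_i$. Lay its output resources along a second copy of $[0,W]$, in order of nonincreasing $r_i$. Break ties by index.

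Let $y_i$ be the right end of the input block of relay $i$, and let $x_i$ be the left end of its output block. The links of relay $i$ are then strong enough for all inputs in $[0,y_i]$ and all outputs in $[x_i,W]$.

Relay $i$ *meets* the window $[a,b]$ if $x_i\le b$ and $y_i\ge a$. It *covers* the point $a$ if it meets $[a,a]$.

**Lemma 3 (Window lemma).** *(i) If $0\le a\le b<W$, the relays meeting $[a,b]$ have total flow greater than $b-a$. In particular, every point of $[0,W)$ is covered.*

*(ii) If $x_p>0$, some relay other than $p$ covers $x_p$. If $y_p<W$, some relay other than $p$ covers $y_p$.*

*Proof.* The relays with $y_i<a$ have their input blocks in $[0,a]$, so their total flow is at most $a$. The relays with $x_i>b$ have total flow strictly less than $W-b$. Subtracting both from $W$ gives (i).

The relays with $x_i<x_p$ have total flow $x_p$, so one of them has $y_i\ge x_p$. The other half of (ii) is symmetric. ∎

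A *$\gamma$-chain* is a possibly empty sequence of relays $p_1,\dots,p_m$ in $\mathcal G$ such that, with $y_{p_0}=0$,
$$x_{p_j}\le y_{p_{j-1}}+\gamma\quad(1\le j\le m),\qquad y_{p_m}\ge W-\gamma.\tag{3}$$

**Lemma 4.** *Suppose that a $\gamma_1$-chain and a $\gamma_2$-chain have no relay in common and contain at most $n$ relays in total. Then $\mathcal G$ is $\big(n,\frac{\gamma_1+\gamma_2}{2}\big)$-reducible.*

*Proof.* For a $\gamma$-chain, let $z_j=\min\{\max_{0\le i\le j}y_{p_i},(W-\gamma)^+\}$. Associate with $p_j$ the inputs in $(z_{j-1},z_j]$ and the outputs in $(z_{j-1}+\gamma,z_j+\gamma]$. If these intervals are nonempty, then $z_j\le y_{p_j}$ and $x_{p_j}\le z_{j-1}+\gamma$, so both links of $p_j$ are strong enough. The input intervals are disjoint and have total length $(W-\gamma)^+$, and the same holds for the output intervals.

Toss a fair coin. The first chain listens on heads and transmits on tails, and the second chain does the opposite. Each relay takes the half of its associated resources that matches its mode. No piece is taken twice, every relay is balanced, and the total is at least $W-\frac{\gamma_1+\gamma_2}2$. ∎

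## IV. A Guarantee for Selecting $k$ Relays

We now state the main result.

**Theorem 5.** *For every $N$-relay Gaussian HD diamond network and every $k\in[1:N]$, there is a set $\mathcal K$ of $k$ relays with*
$$\mathsf C_{\mathcal K}\ge\frac{k-1}{k+1}\,\mathsf C.$$

*Proof.* Let $\delta=\frac{2\mathsf C}{k+1}$. We show that the set of all relays is $(k,\delta)$-reducible. Call relay $i$ *heavy* if $w_i\ge\delta/2$. If there are at least $k$ heavy relays, keeping $k$ of them loses at most $\mathsf C-k\delta/2=\delta/2$.

Otherwise, keep all $h<k$ heavy relays. Let $\mathcal G$ be the set of the other relays, and let $n=k-h$. Then
$$W\le(n+1)\delta/2,\qquad w_i<\delta/2\quad\text{for all } i\in\mathcal G.\tag{4}$$
By Lemmas 2 and 4, it suffices to find two disjoint $\delta$-chains in $\mathcal G$ with at most $n$ relays in total.

We grow two sequences, both initially empty. The *reach* of a sequence is the value $y_i$ of its last relay, or zero if it is empty. Reaches will increase, so the reach is also the largest $y_i$ in the sequence. Denote the two reaches by $u\le v$. After $j$ relays have been selected, we maintain two properties:

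- (a) $u\ge(j-1)\delta/2$ and $v\ge j\delta/2$;
- (b) at most one selected relay has $y_i>u$.

Both hold for $j=0$. If $u\ge W-\delta$, we stop. Otherwise $u+\delta<W$, and we append a relay to a sequence of reach $u$ as follows.

*Case 1: $v<u+\delta$.* Append a relay that covers $u+\delta$, which exists by Lemma 3. It has $y_i>v$, so it was not selected before. The new reaches are $v\ge j\delta/2$ and $y_i\ge u+\delta\ge(j+1)\delta/2$.

*Case 2: $v\ge u+\delta$.* By Lemma 3, the relays meeting $[u+\delta/2,u+\delta]$ have total flow greater than $\delta/2$. By (4) there are at least two of them, and by (b) at most one has been selected. Append an unselected one. Both new reaches are at least $u+\delta/2\ge j\delta/2$, and one of them is $v\ge(j+1)\delta/2$.

Thus (a) is preserved in both cases. Property (b) is also preserved: only the last relays of the two sequences can have $y_i$ above the old value of $u$, and the new $u$ is the smaller of their two values.

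Every appended relay has $x_i\le u+\delta$, as (3) requires. If $n$ relays have been selected, then (a) and (4) give $u\ge(n-1)\delta/2\ge W-\delta$. Hence the procedure stops after at most $n$ steps, and both sequences are then $\delta$-chains. ∎

**Remark 1.** The selection uses only the link capacities and the flows $w_i$ of one optimal schedule. The resulting schedule has at most twice as many active states as $\lambda^\star$.

The next theorem shows that little more is possible.

**Theorem 6.** *For every even $N\ge k$, there is an $N$-relay network in which every set $\mathcal K$ of $k$ relays satisfies*
$$\mathsf C_{\mathcal K}\le\Big(1+\frac2N\Big)\phi_k\,\mathsf C.$$

*Proof.* We use the following lemma, proved in Appendix B.

**Lemma 7.** *If $|\mathcal K|=k$ and $\ell_i+r_i=T$ for all $i\in\mathcal K$, then $\mathsf C_{\mathcal K}\le\phi_kT$.*

Consider the network
$$\ell_i=\ell_{N/2+i}=\frac{2i}N,\qquad r_i=r_{N/2+i}=\frac{N-2i+2}N,\qquad i\in[1:N/2].\tag{5}$$
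It has $\mathsf C=1$, attained by running its two halves in opposite modes [1, Appendix E]. Every relay has $\ell_i+r_i=1+2/N$, so Lemma 7 applies to every $\mathcal K$. ∎

Letting $N\to\infty$ gives the following consequence.

**Corollary 8.** *For all $k\ge1$,*
$$\phi_{k-1}\le\frac{k-1}{k+1}\le\rho_k\le\phi_k\le\frac{k}{k+2}.$$
*For $0<\varepsilon<1$, the least $k$ that guarantees a fraction $1-\varepsilon$ in every network is either $\lceil2/\varepsilon\rceil-2$ or $\lceil2/\varepsilon\rceil-1$.*

## V. Tight Guarantees

### A. Ordered networks

A network is *ordered* if there are no relays $i,j$ with both $\ell_i>\ell_j$ and $r_i>r_j$. Equivalently, its relays can be indexed so that $\ell_i$ is nondecreasing and $r_i$ is nonincreasing. We use this indexing below.

**Theorem 9.** *For every ordered network and every $k\in[1:N]$, there is a set $\mathcal K$ of $k$ relays with $\mathsf C_{\mathcal K}\ge\phi_k\mathsf C$. For each $k$, the constant $\phi_k$ is the best possible over all $N$.*

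*Proof.* The network (5) is ordered, so optimality follows from Theorem 6.

In an ordered network, the input and output blocks of any set $\mathcal G$ appear in the same order. After relabeling $\mathcal G$ as $1,2,\dots$, we therefore have
$$x_1=0,\qquad y_i=x_i+w_i,\qquad x_{i+1}=y_i.\tag{6}$$
We will allow the two chains to share relays. The next lemma, proved in Appendix C, shows that a shared relay can be replaced by two HD relays at no loss.

**Lemma 10 (Pairing lemma).** *Assume (6). Suppose that a relay $p\ge2$ is given, without regard to its mode, input pieces from $[0,y_p]$ and output pieces from $[x_p,W]$, each of total size $f$. Then there is a relay $q\in\{p-1,p+1\}$ in $\mathcal G$ such that, using one more coin, all these pieces can be divided between $p$ and $q$ in accordance with Definition 1.*

We prove by induction on $k$ that every $\mathcal G$ is $(k,\psi_kW)$-reducible. This is trivial for $k=0$, since $\psi_0=1$. For $k\ge1$, let
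$$\gamma_1=\frac W{\lfloor k/2\rfloor+1},\qquad\gamma_2=\frac W{\lceil k/2\rceil+1},$$
so that $\gamma_2\le\gamma_1$ and $\frac{\gamma_1+\gamma_2}{2}=\psi_kW$.

*Case 1: some set of at most two relays has total flow at least $\gamma_2$.* If $k$ is even, keep these relays. The remaining flow is at most $\frac{k}{k+2}W$, so by induction the loss is at most
$$\psi_{k-2}\,\frac{k}{k+2}\,W=\psi_kW.$$
If $k$ is odd, one of these relays has flow at least $\gamma_2/2=\frac{W}{k+3}$. Keep that relay. By induction the loss is at most
$$\psi_{k-1}\,\frac{k+2}{k+3}\,W=\psi_kW.$$

*Case 2: every set of at most two relays has total flow less than $\gamma_2$.* For each $c\in\{1,2\}$, build a $\gamma_c$-chain as follows. Start from $p_0=0$. While $y_{p_{j-1}}+\gamma_c<W$, let $p_j$ be the first relay with $y_{p_j}\ge y_{p_{j-1}}+\gamma_c$. By (6), the resulting sequence satisfies (3).

Since $y_{p_j}\ge j\gamma_c$, this chain has at most $W/\gamma_c-1$ relays. The lengths of the two chains therefore add up to at most $k$. Moreover, the relays $p_{j-1}+1,\dots,p_j$ have total flow at least $\gamma_2$, so
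$$p_j\ge p_{j-1}+3.\tag{7}$$

Distribute the pieces as in the proof of Lemma 4. This is valid for every relay that lies in only one chain. To each relay $p$ that lies in both chains, apply Lemma 10.

By (7), the partner of $p$ lies in neither chain, and different shared relays have different partners. Each shared relay was counted twice in the chain lengths, so at most $k$ relays are used. The loss is at most $\frac{\gamma_1+\gamma_2}2=\psi_kW$. This completes the induction, and Lemma 2(ii) gives the theorem. ∎

### B. The case $k=3$

For three relays, no assumption on the network is needed.

**Theorem 11.** *Every Gaussian HD diamond network with $N\ge3$ has three relays that retain at least $7/12$ of its approximate capacity. Hence $\rho_3=7/12$.*

The upper bound is Theorem 6. The lower bound is proved in Appendix D.

## VI. Discussion and Conclusions

**1) HD needs about twice as many relays as FD.** In FD, a fraction $1-\varepsilon$ is guaranteed by about $1/\varepsilon$ relays [2]. By Corollary 8, HD requires about $2/\varepsilon$. For ordered networks the comparison is exact, since $\phi_{2m}=\frac{m}{m+1}$ is the FD fraction for $m$ relays.

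**2) Rescheduling is necessary.** The bound $k/N$ of [1] corresponds to keeping the $k$ relays with the largest flows, with no change of schedule. Without such a change it cannot be improved for an arbitrary optimal schedule. Take $N\ge2$ relays with $\ell_i=r_i=1$, and let one uniformly chosen relay listen while the others transmit. This schedule attains $\mathsf C=1$, but under it any $k$ relays achieve at most $k/N$.

**3) What remains open.** We have not determined $\rho_k$ for $k\ge4$. We conjecture that $\rho_k=\phi_k$ for all $k$. The obstacle in our argument is Lemma 10: when one relay dominates others, it may have no suitable partner, or the same partner may be needed twice. By Theorem 9, a counterexample would have to contain such a dominating relay. The exact fraction for fixed $N$ and $2\le k\le N-2$ also remains open.

In summary, the best $k$ relays of any HD diamond network retain a fraction $1-\frac2k+O(k^{-2})$ in the worst case. The exact worst-case fraction is $\phi_k$ for $k\le3$, and for all $k$ among ordered networks.

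## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Form a directed graph whose vertices are the source, the slots, the relays in $\mathcal K$ and the destination. Join the source to each input slot, and each output slot to the destination, by an arc whose capacity is the size of the slot. Add arcs of infinite capacity from each input slot to the relays that can use it, and from each relay to the output slots that it can use. Flows in this graph are exactly the flows of Section III-A.

Consider the finite cuts that place precisely the relays of $\mathcal A$ on the destination side. Such a cut must sever the arc of every input slot usable by a relay in $\mathcal A$, and of every output slot usable by a relay in $\mathcal K\setminus\mathcal A$. Severing these arcs is also sufficient. Their capacities telescope over the levels to the sum in (1). The max-flow min-cut theorem completes the proof. ∎

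*Proof of Lemma 2.* For (i), let each relay of $\mathcal H$ follow its mode in the old state and take all pieces of its own resources. The reassignment of $\mathcal G\setminus\mathcal H$ does not use these pieces.

For (ii), let $\lambda'$ be the distribution of the new modes of $\mathcal K$. Consider the input pieces at level $j$ whose old state $s$ and coin outcome $\omega$ produce the new state $s'$. Their total size is at most
$$\sum_{(s,\omega)\mapsto s'}\lambda^\star_s\,\mathbb P[\omega]\,(\nu_j-\nu_{j-1})=\lambda'_{s'}(\nu_j-\nu_{j-1}).$$
They therefore fit into the corresponding input slot of $\lambda'$, and their recipients can use that slot. The same holds for outputs. The reassignment is thus a flow under $\lambda'$ of value at least $\mathsf C-\delta$, and Lemma 1 applies. ∎

## Appendix B: Proof of Lemma 7

Scale so that $T=1$. Label the relays so that $\ell_i=a_i$ and $r_i=1-a_i$, with
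$$0=a_0\le a_1\le\dots\le a_k\le a_{k+1}=1.$$
Let $g_j=a_{j+1}-a_j$ for $j\in[0:k]$, and let $g_{-1}=g_{k+1}=0$. Note that $\sum_jg_j=1$.

Fix a state $s$, set $s_0=s_{k+1}=0$, and consider the cut $\mathcal A=[1:j]$, which is empty for $j=0$. The first maximum in (1) is at most $a_j-s_jg_{j-1}$. The second is at most $1-a_{j+1}-(1-s_{j+1})g_{j+1}$. The value of this cut in state $s$ is therefore at most
$$1-g_j-s_jg_{j-1}-(1-s_{j+1})g_{j+1}.$$

Average these $k+1$ cuts with the weights $g_j$. Each product $g_{j-1}g_j$ is subtracted with coefficient $s_j+(1-s_j)=1$, so the state drops out. Under every schedule, the minimum cut is thus at most
$$1-\sum_{j=0}^kg_j^2-\sum_{j=1}^kg_{j-1}g_j=1-\frac12\sum_{j=0}^{k+1}(g_{j-1}+g_j)^2.$$

The terms $g_{j-1}+g_j$ with even $j$ sum to one, and there are $\lceil k/2\rceil+1$ of them. Those with odd $j$ also sum to one, and there are $\lfloor k/2\rfloor+1$ of them. Applying the Cauchy–Schwarz inequality to each group gives $\mathsf C_{\mathcal K}\le\phi_k$. ∎

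## Appendix C: Proof of Lemma 10

Let $I$ be the size of the given input pieces that lie in old states where $p$ listens. Let $O$ be the size of the given output pieces that lie in old states where $p$ transmits.

The partner $q$ will always be in the mode opposite to that of $p$. Each input piece goes to whichever of the two listens, and each output piece to whichever transmits. Since both totals equal $f$, balancing $p$ also balances $q$.

*Case 1: $I\le O$.* Take $q=p-1$. If $p$ listens in the old state, it listens in the new one. Otherwise it transmits with probability $\theta$. Then $p$ has input $I+(1-\theta)(f-I)$ and output $\theta O$. Their difference is $f\ge0$ at $\theta=0$ and $I-O\le0$ at $\theta=1$, so it vanishes for some $\theta\in[0,1]$.

Relay $q$ receives inputs only from old states in which $p$ transmits. These inputs are not owned by $p$, so by (6) they lie in $[0,y_{p-1}]$. Its outputs lie in $[x_p,W]\subseteq[x_{p-1},W]$. Both links of $q$ are therefore strong enough.

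*Case 2: $I>O$.* Here $O<f$, so some given output is not owned by $p$. Hence $p$ is not the last relay, and we take $q=p+1$. If $p$ transmits in the old state, it transmits in the new one. Otherwise it listens with probability $\theta$. Its input $\theta I$ equals its output $O+(1-\theta)(f-O)$ for some $\theta\in[0,1]$, by the same argument.

Relay $q$ receives outputs only from old states in which $p$ listens, so these lie in $[x_{p+1},W]$. Its inputs lie in $[0,y_p]\subseteq[0,y_{p+1}]$. ∎

## Appendix D: Proof of Theorem 11

Condition (3) and Lemma 3 are symmetric under reflecting $[0,W]$ and exchanging inputs with outputs. We use this symmetry twice.

We first show that every $\mathcal G$ is $(2,W/2)$-reducible, which is the result of [3] in the form needed here. Let $p$ cover $W/2$, and write $x_p=W/2-\alpha$ and $y_p=W/2+\beta$. By symmetry, assume $\alpha\le\beta$. Then $(p)$ is a $(W/2-\alpha)$-chain. If $x_p>0$, a different relay covers $x_p$ and forms a $(W/2+\alpha)$-chain. If $x_p=0$, the empty sequence is such a chain. Lemma 4 proves the claim.

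Now scale so that $\mathsf C=12$. We must show that the set of all relays is $(3,5)$-reducible. If some $w_i\ge2$, keep relay $i$ and apply the claim to the rest, losing at most $5$.

Otherwise, let $\mathcal G$ be the set of all relays. By Lemma 3, every window of length $2$ in $[0,12)$ is met by at least two relays. By Lemma 4, it suffices to find disjoint chains with at most three relays in total and $\gamma_1+\gamma_2=10$.

Let $p$ cover $6$. If relays other than $p$ cover $4$ and $8$, they form a $4$-chain, and $(p)$ is a $6$-chain. If not, we may assume by symmetry that $p$ covers $4$. Write $x_p=4-\alpha$ and $y_p=6+\beta$, with $\alpha,\beta\ge0$.

1. *$\beta\ge2$.* Here $(p)$ is a $4$-chain. Relays other than $p$ that meet $[4,6]$ and $[6,8]$ form a $6$-chain.

2. *$\alpha\le\beta<2$.* Here $(p)$ is a $(6-\beta)$-chain. Take a relay other than $p$ that covers $4-\alpha$, followed by a relay that covers $8$. The latter is not $p$, since $y_p<8$. These form a $(4+\beta)$-chain.

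3. *$\beta<\min\{\alpha,2\}$.* Let $q\ne p$ cover $6+\beta$, and let $q'$ cover $10$, so that $q'\ne p$.
   - If $q'\ne q$, then $(q)$ is a $(6+\beta)$-chain and $(p,q')$ is a $(4-\beta)$-chain.
   - If $q'=q$, let $q''\ne p$ meet $[2,4]$. Then $(p)$ is a $(6-\beta)$-chain and $(q'',q)$ is a $(4+\beta)$-chain.

These cases are exhaustive. ∎
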